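\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\def\eps{\epsilon}
\def\e{{\bf e}}
\def\Tr{{\rm Tr}}
\def\poly{{\rm poly}}

\title{Optimal Quantum Estimation of the\\ Tikhonov Regularization Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shao and Xiang gave a quantum algorithm that chooses among $p$ Tikhonov
regularization parameters in time $O(\sqrt p\,\kappa^2\log(np)/\eps^2)$, where
$\kappa$ bounds the condition numbers of the extended matrices. We show that
all parameters together cost no more than the smallest one. With
$O(\kappa\log(1/\delta)/\eps)$ block-encoding queries we compute a short
classical table. With probability $1-\delta$, it approximates the residual norm
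and the solution norm on the whole parameter interval. This gives a
$(1+\eps)$-optimal L-curve corner with $O(\kappa\log(1/\delta)/\eps)$ queries.
It also gives a $(1+\eps)$-optimal GCV parameter with
$O(\kappa\log(1/\delta)/(\eps\sqrt\eta))$ queries, where $\eta$ is a lower bound
on the relative residual. No low rank assumption is needed. We prove that all
three bounds are optimal up to constant factors, the last two already for two
candidate parameters.
\end{abstract}

{\bf Keywords}. Tikhonov regularization, regularization parameter, L-curve, GCV,
amplitude estimation, transducer, query lower bound.

\section{Introduction}

Let $A\in\mathbb C^{m\times n}$ be ill-conditioned, for instance the
discretization of an inverse problem, and let $b$ be noisy data. Tikhonov
regularization replaces $Ax=b$ by the least squares problem (LSP)
\begin{equation}\label{lsp}
J(\mu)=\min_x\{\|Ax-b\|^2+\mu^2\|Lx\|^2\}.
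\end{equation}
We write $x_\mu$ for the minimizer and $r_\mu=b-Ax_\mu$ for its residual. The
case $L=I$ is the standard form, or ridge regression. When the noise level is
unknown, $\mu$ is usually chosen from a set $\Lambda$ of candidates by the
L-curve \cite{Hansen,Reginska} or by generalized cross-validation (GCV)
\cite{GHW}. Both rules need information about \eqref{lsp} for many values of
$\mu$.

For $L=I$, Shao and Xiang \cite{SX} estimate $\|x_\mu\|$ and $\|r_\mu\|$ to
additive error $\eps$, and search $p$ candidates by quantum minimum finding
\cite{DH}. Their main theorem gives time $O(\sqrt p\,\kappa^2\log(np)/\eps^2)$.
Here $\kappa$ is the largest condition number of the extended matrices
$\binom{A}{\mu I}$, and the GCV version assumes that $A$ has low rank. Yu, Gao
and Wen \cite{YGW} treat $K$-fold cross-validation, one candidate at a time.

Much faster methods are now known for a single fixed problem. Dalzell
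\cite{Dalzell}, improving on \cite{CGJ}, estimates the solution norm of a linear
system to relative error $\eps$ with $O(\kappa\log(1/\eps)/\eps)$ queries, and
proves the lower bound $\Omega(\kappa/\eps)$. Apers, Roland and Zhang \cite{ARZ}
reach the optimal error scaling for the related problem of witness size
estimation. Even at $O(\kappa/\eps)$ queries per candidate, however, minimum
finding costs $O(\sqrt p\,\kappa/\eps)$. We remove the dependence on $p$ without
introducing a logarithmic factor. To our knowledge, neither this bound nor a
lower bound for choosing the parameter was known.

We normalize $\|A\|,\|L\|\le1$ and $\|b\|=1$, and assume the usual completion
condition
\begin{equation}\label{completion}
\|Ax\|^2+\|Lx\|^2\ge \ell^{-2}\|x\|^2\quad\text{for all }x,
\end{equation}
with a known $\ell\ge1$. It allows $L$ to have a kernel, and it holds with
$\ell=1$ when $L=I$. The candidates lie in $[\mu_*,1]$ with $\mu_*\le1/2$, and
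from now on
\[
\kappa=\ell/\mu_* .
\]
In the ill-conditioned setting of \cite{SX} we have $L=I$, $\|A\|=\Theta(1)$ and
$\sigma_n(A)\le\mu_*=\min\Lambda$. Then this is their $\kappa$ up to a constant
factor. Remark~\ref{rem:well} treats the case $\sigma_n(A)>\mu_*$.

The input consists of block-encodings of $A$ and $L$, that is, unitaries having
these matrices as upper left blocks, and a unitary that prepares $b$. They act on
at most $q$ qubits. A \emph{query} is a controlled use of one of them or of its
inverse. Sparse matrices, suitably scaled, have such encodings with
$q=O(\log mn)$ \cite{GSLW}. All other operations are arbitrary one- and two-qubit
gates. Throughout, $0<\eps\le1/2$, and $0<\delta\le1/3$ is the failure
probability. We obtain the following query complexities.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}\hline
Task & Queries\\\hline
$\|r_\mu\|$ and $\mu\|Lx_\mu\|$ to error $\eps\sqrt{J(\mu)+\mu^2}$, for all $\mu$
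 & $\Theta(\kappa\log(1/\delta)/\eps)$\\
$(1+\eps)$-optimal L-curve corner, $L=I$
 & $\Theta(\kappa\log(1/\delta)/\eps)$\\
$(1+\eps)$-optimal GCV parameter, $L=I$, $\|r_{\mu_*}\|\ge\eta$
 & $\Theta(\kappa\log(1/\delta)/(\eps\sqrt\eta))$\\
$(1+\eps)$-optimal GCV parameter, $L=I$, no promise
 & $\Theta(\kappa^2\log(1/\delta)/\eps)$\\\hline
\end{tabular}
\end{center}
The precise statements are Theorems~\ref{thm:path}--\ref{thm:lower}. The gate
count exceeds the query count by a factor $\poly(q,\log(\kappa/\eps))$.

The main idea is that, on a whole range of parameters, the two squared norms are
series with \emph{nonnegative} coefficients in a few quantities taken at one
parameter. Each of these quantities is the probability of an outcome of two
alternating projections. The later terms matter geometrically less, so they can
be estimated at geometrically decreasing cost.

Section~2 prepares the form of amplitude estimation that we need. Section~3
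starts from a fixed parameter $\mu$ and extends the estimates to
$[\mu/\sqrt2,\mu]$. Section~4 covers the whole interval, chooses the parameter,
and proves the lower bounds.

\section{Amplitude estimation with exact projections}

Let $a$ be the norm of the flagged part of a state $\mathcal U|0\rangle$.
Amplitude estimation \cite[Theorem 12]{BHMT} uses $\mathcal U$ and
$\mathcal U^\dag$ $O(T)$ times. With probability at least $8/\pi^2$, it returns
$\tilde a\in[0,1]$ with $|\tilde a^2-a^2|\le2\pi a/T+\pi^2/T^2$. Treating
$a\ge\pi/T$ and $a<\pi/T$ separately, we get
\begin{equation}\label{ae}
|\tilde a-a|\le3\pi/T .
\end{equation}

Our circuits $\mathcal U$ will contain projections onto column spaces.
Approximating them by polynomials would cost a logarithmic factor, so we use the
transducers of Belovs, Jeffery and Yolcu \cite{BJY}. An exact transducer for
reflecting about an intersection of subspaces, and its use for estimation, are
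due to Apers, Roland and Zhang \cite{ARZ}. This section adapts these known ideas
to block-encodings, and we include the proofs for completeness.

Let $\mathsf S$ be a unitary on $\mathcal H\oplus\mathcal L$, where $\mathcal H$
is called public and $\mathcal L$ private. We say that $\mathsf S$
\emph{implements} a unitary $V$ on $\mathcal H$ with \emph{weight} $w$ if every
$\xi\in\mathcal H$ has a \emph{catalyst} $\chi\in\mathcal L$ with
\[
\mathsf S(\xi\oplus\chi)=V\xi\oplus\chi,\qquad \|\chi\|^2\le w\|\xi\|^2 .
\]

{\bf Step 1}, one reflection. Let $M=\Pi_{\rm out}U\Pi_{\rm in}$, where $U$ is a
unitary on $\mathcal K$ and $\Pi_{\rm in},\Pi_{\rm out}$ are the projectors that
select the block. Suppose the nonzero singular values of $M$ are at least
$\gamma\le1$. Let $\mathcal H$ be a copy of the range of $\Pi_{\rm out}$, and let
$\mathcal L=\mathcal K\oplus\mathcal K$. Put $\mathsf S=DX$, where
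\[
X(\xi;f,g)=(\xi;Ug,U^\dag f).
\]
The unitary $D$ makes no queries. To the pair $(\xi,\Pi_{\rm out}f)$ it applies
the $2\times2$ reflection that fixes $(1,\sqrt\gamma)$ and negates
$(1,-1/\sqrt\gamma)$. It fixes $(I-\Pi_{\rm out})f$, and it maps $g$ to
$(2\Pi_{\rm in}-I)g$.

If $\xi=Mx$ with $x=M^+\xi$, take $\chi=\sqrt\gamma\,(Ux,x)$. Both $X$ and $D$
fix $\xi\oplus\chi$, and $\|\chi\|^2=2\gamma\|x\|^2\le2\|\xi\|^2/\gamma$.

If $M^\dag\xi=0$, take $\chi=(\xi,-U^\dag\xi)/\sqrt\gamma$, so that
$\|\chi\|^2=2\|\xi\|^2/\gamma$. Then $X$ maps $\xi\oplus\chi$ to
$\xi\oplus(-\chi)$. Since $\Pi_{\rm in}U^\dag\xi=0$, $D$ maps this vector to
$(-\xi)\oplus\chi$.

The two kinds of catalyst lie in different eigenspaces of $X$, so they are
orthogonal. Hence $\mathsf S$ implements $2MM^+-I$ with weight $2/\gamma$. The
same holds with spectator registers and with controls.

{\bf Step 2}, a circuit of reflections. Let $V=V_d\cdots V_1$, where each $V_i$ is
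a known gate or a controlled reflection as in Step 1, for one of two matrices.
Let $\mathsf S_i$ implement $V_i$; a known gate has weight $0$. Add a clock with
values $0,\dots,d-1$. Define $\widehat{\mathsf S}$ by applying $\mathsf S_{i+1}$
when the clock shows $i$, and then advancing the clock modulo $d$ on the public
part only.

Put $\psi_i=V_i\cdots V_1\xi$, and let $\chi_i$ be its catalyst for
$\mathsf S_{i+1}$. Then $\widehat{\mathsf S}$ changes the vector
$\sum_{i<d}|i\rangle(\psi_i\oplus\chi_i)$ only in the component
$|0\rangle\otimes\mathcal H$, where $\xi$ becomes $V\xi$. Taking this component as
the public space, $\widehat{\mathsf S}$ implements $V$ with weight
$d(1+2/\gamma)$. The clock only selects which reflection is used and how it is
controlled. So $\widehat{\mathsf S}$ uses each of the two block-encodings $O(1)$
times.

{\bf Step 3}, removal of the catalyst. Take $K$ copies of the public space,
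indexed by a counter, and one private space. Apply $\widehat{\mathsf S}$ to each
copy in turn, together with the private space. This maps
\[
K^{-1/2}(\xi,\dots,\xi)\oplus K^{-1/2}\chi\quad\text{to}\quad
K^{-1/2}(V\xi,\dots,V\xi)\oplus K^{-1/2}\chi .
\]
If we start with $0$ in the private space instead, the result is within
$2\|\chi\|/\sqrt K$ of $K^{-1/2}(V\xi,\dots,V\xi)\oplus0$. Thus $K=O(d/\gamma)$
suffices to prepare $V\xi$ with error $1/20$.

{\bf Step 4}, estimation. For a projector $F$, a Hadamard test on $2F-I$ maps
$|0\rangle\psi$ to $|0\rangle F\psi+|1\rangle(I-F)\psi$. So for a basis vector
$\e$, the norm $\|F_k\cdots F_1\e\|$ is the flagged amplitude of a circuit with
$k$ controlled reflections. Amplitude estimation with $T=O(1/\alpha)$ is then a
circuit $V$ as in Step 2, with $d=O(k/\alpha)$. We apply Step 3 once, to this
whole circuit. The error is at most $\alpha$ with probability at least
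$8/\pi^2-1/20>3/4$, and a median of $O(\log(1/\delta))$ runs reduces the failure
probability to $\delta$.

Apart from its Fourier transforms, which we apply separately, $V$ repeats one
Grover iterate. The $i$th iterate is controlled on the phase register being at
least $i$. The stage $V_i$ can therefore be selected by arithmetic on the clock,
which bounds the number of gates. We have proved the following.

\begin{proposition}\label{prop:ae}
Let $M_1,M_2$ have nonzero singular values at least $\gamma\le1$, and
block-encodings made of $O(1)$ queries and $\poly(q)$ gates. Let each of
$F_1,\dots,F_k$ be $M_1M_1^+$, $M_2M_2^+$, the projector onto an interval of
coordinates, or the complement of one of these. For $0<\alpha\le1$ and a basis
vector $\e$, we can estimate $\|F_k\cdots F_1\e\|$ to additive error $\alpha$,
with probability $1-\delta$, using $O(k\log(1/\delta)/(\gamma\alpha))$ queries.
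Each query is accompanied by $\poly(q,k,\log(1/(\gamma\alpha)))$ gates.
\end{proposition}

\section{Quantum regularized LS algorithm near a fixed parameter}

For fixed $\mu$, a state proportional to $x_\mu$ can be prepared by the algorithm
of Chakraborty, Morolia and Peduri \cite{CMP}. Parameter choice needs norms
instead. To estimate a norm that may be small, we append a scaled copy of $b$ to
the matrix and reflect. This is a least squares version of Dalzell's augmented
system \cite{Dalzell}; see also \cite{BRSL}. We then alternate two projections,
as in Marriott and Watrous \cite{MW}. Describing all parameters by one set of
moments is the idea of the classical quadrature method of Golub and von Matt
\cite{GvM}, and a quantum Arnoldi method in this spirit has been proposed for
Green's functions \cite{NB}. What is new here is the expansion \eqref{series}
combined with an allocation of accuracy that makes the extension cost only a
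constant factor.

Fix $0<\mu\le1$ and put
\[
A_\mu=\binom{A}{\mu L},\qquad P=I-A_\mu A_\mu^+,\qquad
W=W_\mu=I-A(A^\dag A+\mu^2L^\dag L)^{-1}A^\dag .
\]
By \eqref{completion}, $\|A_\mu x\|\ge(\mu/\ell)\|x\|$ for all $x$. The matrix $W$
is the upper left block of $P$, so $0\le W\le I$. Moreover $r_\mu=Wb$, and the
residual of the extended system is
\[
z=P\binom b0=\binom{r_\mu}{-\mu Lx_\mu},\qquad \|z\|^2=b^\dag Wb=J(\mu).
\]
For $k\ge1$ define
\[
u_k(\mu)=(b^\dag W^kb)^{1/2},\qquad
v_k(\mu)=(b^\dag W^k(I-W)b)^{1/2},
\]
and let $N(\mu)=(J(\mu)+\mu^2)^{1/2}$. Then $v_k^2=u_k^2-u_{k+1}^2$ and
$u_k,v_k\le N\le\sqrt2$. The quantities of interest are
\begin{equation}\label{first}
u_1=\sqrt J,\qquad u_2=\|r_\mu\|,\qquad v_1=\mu\|Lx_\mu\| .
\end{equation}
In this section we assume that a number $\nu$ with $N/2\le\nu\le2N$ is given.
Section~4 will supply it.

{\bf Step 1}, write $u_k$ and $v_k$ as amplitudes. Let $c=\mu/\nu\le2$ and
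\[
M_c=\begin{pmatrix}A&cb\\ \mu L&0\\ 0&\mu\end{pmatrix}.
\]
Let $M_0$ be the same matrix with $c=0$. The four blocks have coefficients
$1,c,\mu,\mu$, whose sum is at most $5$. So a linear combination of
block-encodings \cite{GSLW} encodes $M_c/5$ and $M_0/5$ with $O(1)$ queries.

For a vector $x$ and a scalar $s$ we have the orthogonal decomposition
\begin{equation}\label{orth}
M_c\binom xs=\binom{A_\mu(x+csx_\mu)}{0}+s\binom{cz}{\mu}.
\end{equation}
If $\rho$ is the norm of this vector, then $\|x+csx_\mu\|\le\ell\rho/\mu$ and
$|s|\le\rho/\mu$. Since $Ax_\mu=(I-W)b$, condition \eqref{completion} gives
$\|x_\mu\|^2\le\ell^2(1+J/\mu^2)$. Hence $c\|x_\mu\|\le\ell N/\nu\le2\ell$, and so
$\|(x,s)\|\le4\ell\rho/\mu$. The same bound holds for $c=0$. Therefore
Proposition~\ref{prop:ae} applies to $M_c/5$ and $M_0/5$ with
$\gamma=\mu/(20\ell)$.

Let $\e$ be the basis vector of the last row, and let $F_0=M_cM_c^+$. By
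\eqref{orth}, $F_0\e$ is the projection of $\e$ onto $(cz,\mu)$:
\[
F_0\e=a_0\binom{z/\nu}{1},\qquad a_0=\frac1{1+J/\nu^2}\in[1/5,1].
\]
Put $F_1=I-\e\e^\dag$. Let $F_2=F_4=\cdots$ be the projector onto the first $m$
coordinates, and let $F_3=F_5=\cdots=I-M_0M_0^+=P\oplus0$. Omitting the last
coordinate, which is zero, induction gives
\[
F_k\cdots F_0\e=\frac{a_0}{\nu}\binom{W^ib}{0}\ \ (k=2i\ge2),\qquad
F_k\cdots F_0\e=\frac{a_0}{\nu}P\binom{W^ib}{0}\ \ (k=2i+1).
\]
Taking norms and using Pythagoras' theorem, we get for $k\ge1$
\begin{equation}\label{amp}
\begin{gathered}
\|(I-F_1)F_0\e\|=a_0,\qquad \|F_k\cdots F_0\e\|=a_0u_k/\nu,\\
\|(I-F_{k+1})F_k\cdots F_0\e\|=a_0v_k/\nu .
\end{gathered}
\end{equation}

{\bf Step 2}, estimate the amplitudes with geometrically growing error. Put
\[
\eps_k=(3/2)^{k/2}\eps/9 .
\]
Estimate $a_0$ to error $\eps_0/15$ with failure probability $\delta/2$, and move
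the estimate $\tilde a_0$ into $[1/5,1]$ if necessary. For each $k\ge1$ with
$\eps_k<1$, estimate the other two amplitudes in \eqref{amp} to error $\eps_k/15$,
each with failure probability $\delta/2^{k+2}$. Multiply these estimates by
$\nu/\tilde a_0$ to obtain $\tilde u_k$ and $\tilde v_k$. When $\eps_k\ge1$, set
$\tilde u_k=\tilde v_k=0$.

With probability at least $1-\delta$, all estimates succeed. If $\tilde a$ is the
estimate of $a=a_0u_k/\nu$, then
\[
|\tilde u_k-u_k|=\frac{|\nu(\tilde a-a)+u_k(a_0-\tilde a_0)|}{\tilde a_0}
\le5\Big(\frac{2N\eps_k}{15}+\frac{N\eps_0}{15}\Big)\le\eps_kN,
\]
and likewise for $v_k$. For $\eps_k\ge1$ these bounds follow from $u_k,v_k\le N$.
Thus
\begin{equation}\label{moments}
|\tilde u_k-u_k|,\ |\tilde v_k-v_k|\le\eps_kN(\mu)\qquad\text{for all }k\ge1 .
\end{equation}
By Proposition~\ref{prop:ae}, the number of queries is at most a constant times
\[
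\frac{\ell}{\mu\eps}\sum_{k\ge0}\frac{(k+2)(k+2+\log(1/\delta))}{(3/2)^{k/2}}
=O\Big(\frac{\ell\log(1/\delta)}{\mu\eps}\Big).
\]

{\bf Step 3}, extend classically to smaller parameters. Let $\mu'^2=(1-t)\mu^2$
with $0\le t<1$. Write $C=A_\mu^\dag A_\mu$ and $C'=A_{\mu'}^\dag A_{\mu'}$. From
$C'=(1-t)C+tA^\dag A$ we get $C'C^{-1}A^\dag=A^\dag(I-tW)$. Multiplying by
$AC'^{-1}$ on the left gives $I-W=(I-W_{\mu'})(I-tW)$. Hence
\begin{equation}\label{shift}
I-W_{\mu'}=(I-W)(I-tW)^{-1},\qquad W_{\mu'}=(1-t)W(I-tW)^{-1}.
\end{equation}
The binomial series for $(I-tW)^{-k}$ and $(I-tW)^{-k-1}$ now yield
\begin{equation}\label{series}
\begin{split}
u_k(\mu')^2&=(1-t)^k\sum_{i\ge0}\binom{k+i-1}{i}t^i\,u_{k+i}(\mu)^2,\\
v_k(\mu')^2&=(1-t)^k\sum_{i\ge0}\binom{k+i}{i}t^i\,v_{k+i}(\mu)^2 .
\end{split}
\end{equation}
Define $\tilde u_k(\mu'),\tilde v_k(\mu')\ge0$ by the same formulas, using the
estimates from Step 2. These are finite sums.

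All coefficients in \eqref{series} are nonnegative. So $v_k(\mu')$ is a weighted
Euclidean norm of the sequence $(v_{k+i}(\mu))_i$, and the triangle inequality
controls its error without any loss from the square root. For $t\le1/2$,
\eqref{moments} gives
\begin{align*}
|\tilde v_k(\mu')-v_k(\mu')|^2
&\le(1-t)^k\sum_{i\ge0}\binom{k+i}{i}t^i\eps_{k+i}^2N(\mu)^2\\
&=\frac{(3/2)^k(1-t)^k}{(1-3t/2)^{k+1}}\,\frac{\eps^2}{81}N(\mu)^2
\le\frac{4\cdot3^k}{81}\,\eps^2N(\mu)^2 .
\end{align*}
The same bound holds for $u_k$, whose coefficients are smaller. Finally,
\eqref{shift} gives $W_{\mu'}\ge(1-t)W$, so $N(\mu)^2\le2N(\mu')^2$. Since
$8/81<1/9$, we arrive at the following result.

\begin{proposition}\label{prop:window}
Given $\nu\in[N(\mu)/2,2N(\mu)]$, we can compute $O(\log(1/\eps))$ numbers, using
$O(\ell\log(1/\delta)/(\mu\eps))$ queries, such that with probability at least
$1-\delta$,
\begin{equation}\label{guarantee}
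|\tilde u_k(\mu')-u_k(\mu')|,\ |\tilde v_k(\mu')-v_k(\mu')|
\le3^{k/2-1}\eps N(\mu')
\end{equation}
holds simultaneously for all $k\ge1$ and all $\mu'\in[\mu/\sqrt2,\mu]$.
\end{proposition}

\section{Choice of regularization parameter}

We cover $[\mu_*,1]$ by the windows of Proposition~\ref{prop:window}, from large
parameters to small ones. Each window supplies the value of $\nu$ for the next.
Passing a norm estimate along a path of problems in this way also occurs in
\cite{Dalzell,BRSL}. Let $\mu^{(j)}=2^{-j/2}$ and
$h=\lceil2\log_2(1/\mu_*)\rceil$.

{\bf Step 1}, set $\nu_0=1$. This is admissible because $1\le N(1)\le\sqrt2$.

{\bf Step 2}, for $j=0,\dots,h-1$, apply Proposition~\ref{prop:window} at
$\mu^{(j)}$ with $\nu_j$, accuracy $\eps$ and failure probability
$2^{j-h}\delta$. Then set
\[
\nu_{j+1}=\big(\tilde u_1(\mu^{(j+1)})^2+(\mu^{(j+1)})^2\big)^{1/2}.
\]

If round $j$ succeeds, then \eqref{guarantee} gives
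$|\nu_{j+1}-N(\mu^{(j+1)})|\le N(\mu^{(j+1)})/2$. So the next round is admissible,
and all rounds succeed with probability at least $1-\delta$. We always have
$\nu_j\ge\mu^{(j)}$, so the circuits are well defined even after a failure. The
number of queries is at most a constant times
\[
\sum_{j=0}^{h-1}\frac{\ell\,2^{j/2}}{\eps}\big(h-j+\log(1/\delta)\big)
=O\Big(\frac{\kappa\log(1/\delta)}{\eps}\Big).
\]
Together with \eqref{first}, this proves our main upper bound.

\begin{theorem}\label{thm:path}
With $O(\kappa\log(1/\delta)/\eps)$ queries we can compute a table of
$O(\log\kappa\,\log(1/\eps))$ numbers such that, with probability at least
$1-\delta$, the bound \eqref{guarantee} holds simultaneously for all $k\ge1$ and
all parameters in $[\mu_*,1]$. In particular, the table gives
\[
\sqrt{J(\mu)},\qquad\|Ax_\mu-b\|,\qquad\mu\|Lx_\mu\|
\]
to error $\eps\sqrt{J(\mu)+\mu^2}$ for every $\mu\in[\mu_*,1]$. Each query is
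accompanied by $\poly(q,\log(\kappa/\eps))$ gates.
\end{theorem}

From here to the end of Section 4.2 we take $L=I$, as in \cite{SX}. Then
$W\ge\mu^2(1+\mu^2)^{-1}I\ge(\mu^2/2)I$, and therefore
\begin{equation}\label{standard}
N^2\le3J=3(u_2^2+v_1^2),\qquad \|r_\mu\|\ge\mu^2/2 .
\end{equation}
To compare with \cite{SX}, consider additive error $\eps$. Theorem~\ref{thm:path}
gives all the residual norms with $O(\kappa/\eps)$ queries. Run with accuracy
$\eps\mu_*/2$, it also gives all the solution norms with $O(\kappa^2/\eps)$
queries. The bound in \cite{SX} is $O(\kappa^2(\log n)/\eps^2)$ for a single
parameter.

\begin{remark}\label{rem:well}\rm
Suppose $\sigma_n(A)\ge\sigma$ for a known $\sigma>\mu_*$. Then we can stop at
$\mu_0=\sigma/2$. The eigenvalues of $W_{\mu_0}$ are $1$ or at most $1/5$. So at
$\mu_0$ we have $v_k^2\le5^{-k}$ and $u_k^2=u_\infty^2+\sum_{j\ge k}v_j^2$, where
$u_\infty=\lim_k u_k$. For every $\mu^2=(1-t)\mu_0^2$ with $0\le t<1$,
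\eqref{series} becomes
\[
\mu_0^2\|x_\mu\|^2=\sum_{k\ge1}kt^{k-1}v_k^2,\qquad
\|r_\mu\|^2=u_\infty^2+\sum_{k\ge2}c_k(t)v_k^2,
\]
where $c_k(t)=(1-t)^2\sum_{i\le k-2}(i+1)t^i\in[0,1]$. Choose
$K=O(\log(1/\eps))$ with $K5^{-K}\le\eps^2$, and use \eqref{amp} to estimate $u_K$
and $v_1,\dots,v_K$ to error $\eps/K$. This gives $\|r_\mu\|$ and
$\mu_0\|x_\mu\|$ to error $O(\eps)$ for all $\mu\le\mu_0$. So the additive bounds
above hold with $1/\sigma$ in place of $\kappa$, up to logarithmic factors.
\end{remark}

\subsection{L-curve}

In \cite{SX} the corner is located by minimizing $\|x_\mu\|^2+\|r_\mu\|^2$,
possibly after a translation. Theorem~\ref{thm:path} evaluates any such criterion
at all candidates. Without a translation, however, \eqref{lsp} shows that the
minimum is always attained at $\mu=1$. We therefore use the rule of Regi\'nska
\cite{Reginska}, which minimizes
\[
\Psi(\mu)=\|r_\mu\|\,\|x_\mu\| .
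\]

Assume $A^\dag b\ne0$, and put $\omega(\mu)=\mu\|x_\mu\|/\|r_\mu\|=v_1/u_2$. Since
$d\|r_\mu\|^2=-\mu^2\,d\|x_\mu\|^2$, the curve $(\log\|r_\mu\|,\log\|x_\mu\|)$ has
slope $-\omega^{-2}$. The function $\Psi$ decreases where $\omega<1$ and increases
where $\omega>1$. Thus a corner, that is, an interior local minimum of $\Psi$, has
$\omega=1$. For a constant $S\ge1$, let
\[
\Lambda_S=\{\mu\in\Lambda:\ 1/S\le\omega(\mu)\le S\}.
\]
This set omits the nearly horizontal and nearly vertical parts of the curve. When
$\Lambda_S\neq\emptyset$, we call $\hat\mu$ a \emph{$(1+\eps)$-optimal corner} if
\[
\hat\mu\in\Lambda_{2S}\qquad\text{and}\qquad
\Psi(\hat\mu)\le(1+\eps)\min_{\Lambda_S}\Psi .
\]
It is found as follows.

{\bf Step 1}, apply Theorem~\ref{thm:path} with accuracy $\eps/(100S)$.

{\bf Step 2}, keep the candidates with $\tilde u_2>0$ and
$2/(3S)\le\tilde v_1/\tilde u_2\le3S/2$.

{\bf Step 3}, among them return a minimizer of $\tilde u_2\tilde v_1/\mu$.

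By \eqref{standard}, the errors in $u_2$ and $v_1$ are at most
$\eps\max(u_2,v_1)/(40S)$. Outside $\Lambda_{2S}$, the estimate of the smaller
quantity divided by the estimate of the larger one is at most
\[
\frac{1/(2S)+1/(80S)}{1-1/80}<\frac2{3S},
\]
so the candidate is discarded. Inside $\Lambda_{2S}$, both relative errors are at
most $\eps/20$. In particular all of $\Lambda_S$ is kept, and
\[
\frac{\Psi(\hat\mu)}{\min_{\Lambda_S}\Psi}
\le\Big(\frac{1+\eps/20}{1-\eps/20}\Big)^2\le\exp(\eps/4)\le1+\eps .
\]

\subsection{GCV function}

The GCV rule \cite{GHW} minimizes
\[
G(\mu)=\frac{\|r_\mu\|^2}{(\Tr\,W_\mu)^2}.
\]
The trace is the reason for the low rank assumption in \cite{SX}. We avoid this
assumption by regarding the trace as the optimal value of another Tikhonov
problem. For the matrix $A\otimes I_m$ and the right hand side
$m^{-1/2}\sum_i|i,i\rangle$, the matrix $W$ becomes $W_\mu\otimes I_m$. The optimal
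value of \eqref{lsp} is then $\Tr\,W_\mu/m$.

Let $\eta$ be a known lower bound on $\|r_{\mu_*}\|$. By \eqref{standard} we may
always take $\eta\ge\mu_*^2/2$. The residual norm is nondecreasing in $\mu$, so
$\|r_\mu\|\ge\eta$ on $[\mu_*,1]$.

{\bf Step 1}, apply Theorem~\ref{thm:path} to the problem with $A\otimes I_m$,
with accuracy $\eps/100$ and failure probability $\delta/2$. By \eqref{standard},
this gives $(\Tr\,W_\mu/m)^{1/2}$ to relative error $\eps/50$ for all $\mu$.

{\bf Step 2}, apply Theorem~\ref{thm:path} to $(A,b)$, with accuracy
$\eps\sqrt\eta/100$ and failure probability $\delta/2$. We have
$J=b^\dag r_\mu\le\|r_\mu\|$, and so
\[
N\le\sqrt{3\|r_\mu\|}\le\sqrt{3/\eta}\;\|r_\mu\| .
\]
Hence we obtain $\|r_\mu\|$ to relative error $\eps/50$ for all $\mu$.

{\bf Step 3}, form the resulting estimate $\tilde G$ and minimize it over
$\Lambda$. Since $|\log(\tilde G/G)|\le6\eps/49\le\eps/8$, the output satisfies
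$G(\hat\mu)\le\exp(\eps/4)\min_\Lambda G$.

Combining the two subsections, we obtain the improvement of the main theorem of
\cite{SX}.

\begin{theorem}\label{thm:choice}
Let $L=I$, and let $\Lambda\subset[\mu_*,1]$ be a finite set of any size. With
probability at least $1-\delta$, we can find
\begin{enumerate}
\item[(a)] a $(1+\eps)$-optimal corner of the L-curve, using
$O(S\kappa\log(1/\delta)/\eps)$ queries;
\item[(b)] a parameter $\hat\mu\in\Lambda$ with
$G(\hat\mu)\le(1+\eps)\min_\Lambda G$, using
$O(\kappa\log(1/\delta)/(\eps\sqrt\eta))$ queries, provided that
$\|r_{\mu_*}\|\ge\eta$. Without this promise, $O(\kappa^2\log(1/\delta)/\eps)$
queries suffice.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
The classical minimization need not visit every candidate. By the singular value
decomposition, the derivatives of $\log\Psi$, $\log\omega$ and $\log G$ with
respect to $\log\mu$ are at most $4$ in modulus. Divide the $\log\mu$ axis into
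cells of width $\eps/100$, and keep one candidate in each cell that meets
$\Lambda$. This changes the three functions by a factor of at most
$\exp(\eps/25)$, which the slack in both arguments absorbs. So
$O(\eps^{-1}\log\kappa)$ evaluations of the table suffice, and $\Lambda$ may also
be the whole interval.
\end{remark}

\subsection{Lower bounds}

We now show that these bounds cannot be improved by any algorithm that works for
every block-encoding of $A$. In our instances $b$ and $L$ are known, so only
queries to $A$ count. The method is that of trigonometric polynomials, as used by
Mande and de Wolf \cite{MdW} for phase estimation with small failure probability.

Let $A(s)=A_0+sE$ with $\|A_0\|\le1/2$ and $\|E\|\le1$, and let
$[s_0,s_0+3w]\subset[0,1/4]$. Suppose an algorithm with $Q$ queries accepts
$A(s_0)$ with probability at least $1-\delta$. Suppose also that it accepts $A(s)$
with probability at most $\delta$ for every $s\in[s_0+2w,s_0+3w]$.

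Combine block-encodings of $2A_0$ and of $(\sin\theta)E$ with equal weights, where
the factor $\sin\theta$ comes from a one-qubit rotation. This encodes $A(s)$ with
$s=\frac12\sin\theta$, and its entries are trigonometric polynomials of degree
one in $\theta$. So the acceptance probability $\pi(\theta)\in[0,1]$ is a
trigonometric polynomial of degree at most $2Q$. Bernstein's inequality bounds its
$d$th derivative by $(2Q)^d$.

On $[0,1/4]$ we have $2\le d\theta/ds\le3$. Hence $\pi\le\delta$ on an interval of
length at least $2w$, lying within distance $9w$ of $\theta_0=\arcsin2s_0$.
Interpolate $\pi$ at $d$ points of this interval with spacing $2w/d$. At
$\theta_0$, the moduli of the Lagrange basis polynomials sum to at most
\[
\sum_{i=0}^{d-1}\frac{(9w)^{d-1}}{(2w/d)^{d-1}\,i!\,(d-1-i)!}
=\frac{(9d)^{d-1}}{(d-1)!}\le25^{d-1},
\]
because $d^d/d!\le\exp(d-1)$. The interpolation error formula gives
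\[
2/3\le\pi(\theta_0)\le25^{d-1}\delta+(18Qw)^d/d! .
\]
Take $d=1+\lfloor\log_{25}(1/(3\delta))\rfloor$. Then $(18Qw)^d\ge d!/3$, so
$18Qw\ge d/9$. This proves the following lemma.

\begin{lemma}\label{lem:lower}
Every algorithm as above makes $\Omega(\log(1/\delta)/w)$ queries.
\end{lemma}

We apply the lemma to three families.

{\bf The residual norm.} Take the $1\times1$ problem $A=s$, $b=1$, $L=1/\ell$, which
satisfies \eqref{completion}. Put $y=\kappa s$. Then $\|r_{\mu_*}\|=1/(1+y^2)$,
whose derivative is at most $-2/5$ on $[1/4,1/2]$. For $\eps\le1/48$, an estimate
with error $\eps N\le\sqrt2\,\eps$ distinguishes $y=1/4$ from all
$y\in[1/4+8\eps,1/4+12\eps]$. Lemma~\ref{lem:lower} applies with $w=4\eps/\kappa$.

{\bf The L-curve.} Let $L=I$ and $\beta=\mu_*/\sqrt7$. Take
\[
A=\begin{pmatrix}1/2&0\\ s&\beta\end{pmatrix},\qquad b=\binom10,\qquad
s=\beta y,\qquad y\in Y=[7/2,9/2].
\]
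The two candidates are $\mu^2=k\beta^2$ with $k=7$ and $k=31$. With
$g=k+ky^2/(1+k)$, the normal equations give
\[
x_\mu=\frac2{1+4\beta^2g}\Big(1,\ -\frac y{1+k}\Big),\qquad
\frac{r_\mu}\beta=\frac2{1+4\beta^2g}\Big(2\beta g,\ -\frac{ky}{1+k}\Big).
\]
These expressions are smooth in $(\beta,y)$ near $\{0\}\times Y$. At $\beta=0$,
\[
\omega^2=\frac{(1+k)^2+y^2}{ky^2},\qquad
\frac{\Psi^2}{\beta^2}=\frac{16y^2k^2}{(1+k)^2}\Big(1+\frac{y^2}{(1+k)^2}\Big).
\]
On $Y$ we have $\omega^2\in(1/2,1)$ for $k=7$ and $\omega^2\in(1,3)$ for $k=31$. So
for small $\beta$, both candidates belong to $\Lambda_2$, and a true corner lies
between them. Let $f(\beta,y)$ be the logarithm of the ratio of $\Psi$ at the first
candidate to $\Psi$ at the second. Then
\[
\exp(2f(0,y))=\frac{(49/64)(1+y^2/64)}{(961/1024)(1+y^2/1024)} .
\]
This function has positive derivative on $Y$. It is below $1$ at $y=7/2$ and above
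$1$ at $y=9/2$.

{\bf The GCV function.} Let $L=I$, $\beta=\max(\eta,4\mu_*^2)$ and
$\sigma=\mu_*/\sqrt\beta\le1/2$. Take
\[
A=\begin{pmatrix}\sigma&0\\ s&0\\ 0&\mu_*\end{pmatrix},\qquad
b=\begin{pmatrix}1\\0\\0\end{pmatrix},\qquad
s=\mu_*\sqrt\beta\,y,\qquad y\in Y=[3,4].
\]
The two candidates are $\mu^2=k\mu_*^2$ with $k=1$ and $k=2$. With
$\Delta=1+k\beta+\beta^2y^2$, we have
\[
\frac{r_\mu}\beta=\frac1\Delta\,(k+\beta y^2,\ -y,\ 0),\qquad
\Tr\,W_\mu=1+\frac{k\beta}\Delta+\frac k{k+1}.
\]
These are again smooth near $\{0\}\times Y$. For small $\beta$ we get
$\|r_{\mu_*}\|\ge\beta\ge\eta$, so the promise holds. Let $f(\beta,y)$ now be the
logarithm of the ratio of the two values of $G$. Then
\[
\exp(f(0,y))=\frac{100}{81}\cdot\frac{1+y^2}{4+y^2}.
\]
This function has positive derivative on $Y$. It equals $1000/1053$ at $y=3$ and
$1700/1620$ at $y=4$.

The last two cases are completed in the same way. By compactness there are
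absolute constants $\beta_0,c_1>0$ with the following property. For
$\beta\le\beta_0$, we have $s\le1/4$ and $\partial_yf\ge c_1$ on $Y$, and
$f(\beta,\cdot)$ has a zero $y_*$ at distance at least $c_1$ from both ends of $Y$.

Let $\eps\le c_1^2/4$. Then $f\le-2\eps$ at $y=y_*-2\eps/c_1$, and $f\ge2\eps$ for
all $y\in[y_*+2\eps/c_1,\,y_*+4\eps/c_1]$. Since $2\eps>\log(1+\eps)$, only the first
candidate is a correct output in the former case, and only the second in the
latter. Lemma~\ref{lem:lower} therefore applies with $w=(2\eps/c_1)(s/y)$. This is
$O(\eps\mu_*)$ for the L-curve. For GCV it is $O(\eps\mu_*\sqrt\eta)$, because
$\beta\le8\eta$ when $\eta\ge\mu_*^2/2$. We have proved our last result.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c_0>0$ such that the following hold for
$\mu_*,\eps\le c_0$ and $\delta\le1/3$.
\begin{enumerate}
\item[(a)] For every $\ell\ge1$, estimating the single number $\|r_{\mu_*}\|$ with
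the accuracy of Theorem~\ref{thm:path} requires
$\Omega(\kappa\log(1/\delta)/\eps)$ queries.
\item[(b)] For every $S\ge2$, finding a $(1+\eps)$-optimal corner among two
candidates requires $\Omega(\kappa\log(1/\delta)/\eps)$ queries.
\item[(c)] For $\mu_*^2/2\le\eta\le c_0$, finding a $(1+\eps)$-optimal GCV parameter
among two candidates requires $\Omega(\kappa\log(1/\delta)/(\eps\sqrt\eta))$
queries, even under the promise $\|r_{\mu_*}\|\ge\eta$. Without the promise, it
requires $\Omega(\kappa^2\log(1/\delta)/\eps)$ queries.
\end{enumerate}
\end{theorem}

\section{Conclusion}

In the block-encoding model, the norms that govern Tikhonov regularization can be
estimated for all parameters at the cost of the smallest one. The factor $\sqrt p$
in \cite{SX} disappears, the dependence on the accuracy drops from $1/\eps^2$ to
$1/\eps$, and GCV no longer needs a low rank matrix. The resulting query bounds
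are tight in $\kappa$, $\eps$, $\delta$ and $\eta$ jointly. They also separate the
two rules: in the worst case, an L-curve corner costs $\Theta(\kappa/\eps)$
queries, while GCV costs $\Theta(\kappa^2/\eps)$. For $L=I$, the same table also
approximates the Hanke--Raus function $u_3/\mu$ and the quasi-optimality function
$v_3/\mu$, within the error given by \eqref{guarantee}.

Some questions remain open. Our lower bounds concern general block-encodings, and
we do not claim them for oracles that return matrix entries. We have not optimized
the number of preparations of $b$ separately, as is now possible for linear
systems \cite{GJL}. Finally, Theorem~\ref{thm:path} holds in general form, but we
have proved the selection bounds only for $L=I$.

\begin{thebibliography}{99}

\bibitem{ARZ} S. Apers, J. Roland and Y. Zhang, Elfs, transducers and quantum
walks, arXiv:2605.30013, 2026.

\bibitem{BJY} A. Belovs, S. Jeffery and D. Yolcu, Taming quantum time complexity,
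Quantum 8 (2024), arXiv:2311.15873.

\bibitem{BRSL} D. W. Berry, A. S. Rawat, S. Simon and G. H. Low, Root-sparsity
scaling for Hamiltonian simulation, differential equations and linear-system
solvers, arXiv:2610.02939, 2026.

\bibitem{BHMT} G. Brassard, P. H{\o}yer, M. Mosca and A. Tapp, Quantum amplitude
amplification and estimation, Contemp. Math. 305 (2002), 53--74.

\bibitem{CGJ} S. Chakraborty, A. Gily\'en and S. Jeffery, The power of
block-encoded matrix powers, ICALP 2019, arXiv:1804.01973.

\bibitem{CMP} S. Chakraborty, A. Morolia and A. Peduri, Quantum regularized least
squares, Quantum 7 (2023), arXiv:2206.13143.

\bibitem{Dalzell} A. M. Dalzell, A shortcut to an optimal quantum linear system
solver, arXiv:2406.12086, 2024.

\bibitem{DH} C. D\"urr and P. H{\o}yer, A quantum algorithm for finding the
minimum, arXiv:quant-ph/9607014, 1996.

\bibitem{GJL} M. Gao, Z. Ji and C. Liu, Simultaneously query-optimal quantum
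linear-system algorithm, arXiv:2609.33686, 2026.

\bibitem{GSLW} A. Gily\'en, Y. Su, G. H. Low and N. Wiebe, Quantum singular value
transformation and beyond, STOC 2019, 193--204.

\bibitem{GHW} G. H. Golub, M. Heath and G. Wahba, Generalized cross-validation as a
method for choosing a good ridge parameter, Technometrics 21 (1979), 215--223.

\bibitem{GvM} G. H. Golub and U. von Matt, Generalized cross-validation for
large-scale problems, J. Comput. Graph. Statist. 6 (1997), 1--34.

\bibitem{Hansen} P. C. Hansen, Analysis of discrete ill-posed problems by means of
the L-curve, SIAM Rev. 34 (1992), 561--580.

\bibitem{MdW} N. S. Mande and R. de Wolf, Tight bounds for quantum phase estimation
and related problems, arXiv:2305.04908, 2023.

\bibitem{MW} C. Marriott and J. Watrous, Quantum Arthur--Merlin games, Comput.
Complexity 14 (2005), 122--152.

\bibitem{NB} J. S. Nelson and A. D. Baczewski, Estimating Green's functions with a
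robust quantum Arnoldi method, arXiv:2605.22920, 2026.

\bibitem{Reginska} T. Regi\'nska, A regularization parameter in discrete ill-posed
problems, SIAM J. Sci. Comput. 17 (1996), 740--749.

\bibitem{SX} C. Shao and H. Xiang, Quantum regularized least squares solver with
parameter estimate, arXiv:1812.09934, 2018.

\bibitem{YGW} C.-H. Yu, F. Gao and Q.-Y. Wen, An improved quantum algorithm for
ridge regression, arXiv:1707.09524, 2017.

\end{thebibliography}
\end{document}
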